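# A short algebraic proof of Singer's theorem on parameterized Picard–Vessiot groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Singer determined which linear algebraic groups are parameterized Picard–Vessiot groups over $C(x)$ when $C$ is a universal differential field. We give a short algebraic proof that works for every differentially closed field $C$, answering a question in his paper. The groups are realized by explicit systems, and the verification rests on the residue theorem and the identity $[\mathfrak g,\mathfrak g]=\mathfrak g$.

## 1. Introduction

Let $C$ be a field of characteristic zero with commuting derivations $\Pi=\{\partial_1,\dots,\partial_m\}$, where $m\ge1$. Put $k=C(x)$, with $\partial_jx=0$ and with the further derivation $\partial_x=d/dx$.

A *parameterized Picard–Vessiot (PPV) extension* of $k$ is a differential field $K=k\langle Z\rangle$ whose field of $\partial_x$-constants is $C$, where $Z$ is an invertible matrix and $(\partial_xZ)Z^{-1}$ has entries in $k$. Its *PPV group* consists of the automorphisms of $K/k$ commuting with all the derivations. It is a linear differential algebraic group via $\sigma\mapsto Z^{-1}\sigma(Z)$.

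**Theorem.** *Let $C$ be differentially closed, and let $G\subset \mathrm{GL}_n$ be a linear algebraic group over $C$. Then $G(C)$ is a PPV group over $C(x)$ if and only if the identity component $G^\circ$ has no quotient isomorphic to $\mathbb G_a$ or $\mathbb G_m$.*

### Previous results

Singer [S, Theorem 1.1] proved necessity as stated, and existence when $C$ is *universal*. His existence proof has two stages. First he finds a finitely generated Kolchin-dense subgroup of $G(C)$. This uses Cassidy's classification of semisimple differential algebraic groups [Ca], the Levi decomposition, highest weights and a lemma of Kovacic. He then applies the analytic parameterized Riemann–Hilbert and density theorems of Mitschi and Singer [MS]. His proof of necessity uses differential torsors, Kolchin's constrained cohomology and Manin's construction of Picard–Fuchs equations.

Dreyfus [D] proved that over a universal field every PPV group has a finitely generated Kolchin-dense subgroup. This gives an analytic route to necessity; see also [MOS]. Bachmayr [Ba] realized connected semisimple groups by patching when $C$ is a field of Laurent series. I know of no earlier proof of the full existence statement that avoids [MS].

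### What is new

The proof below uses none of the tools just listed. For existence, we write down an equation, declare the generic point of $G^\circ$ to be a solution, and check that this creates no new constants. No differential Galois theory is needed for this. Universality is not needed either. Singer asked for such a proof at the end of [S, §3].

For necessity we keep Singer's outline, but replace its two substantial inputs by linear algebra.

### Facts used

We use textbook field theory, including Hilbert's Theorem 90, and weak approximation and the residue theorem on curves. We often use that a derivation extends uniquely to a larger field once its values on a transcendence basis are prescribed. We also use the following four facts.

* **(A)** If $G^\circ$ has no quotient $\mathbb G_a$ or $\mathbb G_m$, then $\mathfrak g=\operatorname{Lie}G$ satisfies $[\mathfrak g,\mathfrak g]=\mathfrak g$. Indeed, $G^\circ/(G^\circ,G^\circ)$ is a product of copies of $\mathbb G_a$ and $\mathbb G_m$, so it is trivial, and $(G^\circ,G^\circ)$ has Lie algebra $[\mathfrak g,\mathfrak g]$ [Bo, §7].
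* **(B)** Over an algebraically closed field, $G=WG^\circ$ for some finite subgroup $W$ [BS, Lemme 5.11].
* **(C)** Every finite group is a Galois group over $\overline{\mathbb Q}(x)$ [V, Corollary 7.10].
* **(D)** If $C$ is differentially closed, the fixed field of the PPV group of $K/k$ is $k$ [CS, Theorem 9.5].

Facts (B) and (C) are needed only for disconnected groups. Fact (C) is essentially the theorem for finite $G$, so some form of it is unavoidable. Fact (D) is needed only for necessity.

A differentially closed field $C$ is algebraically closed and contains elements $t_1,\dots,t_m$ with $\partial_it_j=\delta_{ij}$. **Sections 2–4 use only these two properties of $C$.** We put $t_0=1$, and use multi-index notation $\partial^\alpha$ and $t^\alpha$ for $\alpha\in\mathbb N^m$.

## 2. Invariant subspaces are constant

The first lemma is the classical argument with the Fuchs relation; compare [AB, GV]. Feng [F] recently used an analogue for difference equations, together with a rescaling like the one in §4.

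**Lemma 1.** *Let $E/k$ be a finite extension, viewed as the function field of a smooth projective curve over $C$. Let $V$ be a finite-dimensional $C$-vector space and let $\Phi\in E\otimes_C\operatorname{End}V$. Suppose that $\Phi\,dx$ has at most simple poles, and that the eigenvalues of all its residues lie in an additive group $\Lambda\subset C$ with $\Lambda\cap\mathbb Z=0$.*

*Then every $E$-subspace $M\subset E\otimes_CV$ stable under $d/dx+\Phi$ has the form $E\otimes M_0$, where $M_0\subset V$ is stable under all the residues.*

*Proof.* Suppose first that $M=Ev$ is a line, so that $v'+\Phi v=fv$ with $f\in E$. Scale $v$ so that one of its coordinates is $1$. At a point $P$ with local parameter $\pi$, write $v=\pi^{-n_P}u$, with $u$ regular and nonzero at $P$. Then $n_P\geq0$, and
$$du+\Phi u\,dx=\Big(f\,dx+n_P\frac{d\pi}{\pi}\Big)u .$$
Hence the form in parentheses has at most a simple pole at $P$. Its residue $\operatorname{res}_P(f\,dx)+n_P$ is an eigenvalue of $\operatorname{res}_P(\Phi\,dx)$, with eigenvector $u(P)$. Summing over $P$, the residue theorem gives $\sum n_P\in\Lambda\cap\mathbb Z=0$. So $v$ has no poles, and $v\in V$.

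In general, apply this to the line $\bigwedge^rM\subset E\otimes\bigwedge^rV$, where $r=\dim M$. The induced residues still have their eigenvalues in $\Lambda$. Thus $M$ has Plücker coordinates in $C$, which means that $M=E\otimes M_0$. Finally $\Phi M_0\subset E\otimes M_0$, and taking residues gives the last assertion. ∎

## 3. The generic point of $G^\circ$

Let $F=C(G^\circ)$, and let $X\in G^\circ(F)$ be the matrix of coordinate functions. Choose a transcendence basis $y_1,\dots,y_d$ of $F/C$. Put $y_{i,0}=y_i$, adjoin indeterminates $y_{i,\alpha}$ for $0\neq\alpha\in\mathbb N^m$, and let
$$L=F(y_{i,\alpha}).$$
The $y_{i,\alpha}$ with $\alpha\in\mathbb N^m$ form a transcendence basis of $L/C$. So $\Pi$ extends uniquely to commuting derivations of $L$ with $\partial^\alpha y_i=y_{i,\alpha}$. The field $L$ is generated over $C$ by the entries of the matrices $\partial^\alpha X$.

*Every derivation or automorphism of $F/C$ extends uniquely to one of $L$ commuting with $\Pi$.* Uniqueness is clear. For a derivation $D$, put $Dy_{i,\alpha}=\partial^\alpha(Dy_i)$. Then $[D,\partial_j]$ vanishes on $C$ and on the transcendence basis, so it is zero.

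For an automorphism $\phi$, define an endomorphism of the $\Pi$-stable polynomial ring $F[y_{i,\alpha}]$ by $\phi(y_{i,\alpha})=\partial^\alpha\phi(y_i)$. Then $\phi\partial_j-\partial_j\phi$ is a derivation along $\phi$, and it vanishes for the same reason. The extension of $\phi^{-1}$ is an inverse, so $\phi$ passes to the fraction field $L$.

For $a\in\mathfrak g$, let $D_a$ be the right-invariant vector field on $G^\circ$ with $D_aX=aX$. The $D_a$ span $\operatorname{Der}_C F$ over $F$. Extend them to $L$ as above. By uniqueness,
$$D_{a+b}=D_a+D_b,\qquad [D_a,D_b]=D_{[b,a]} .$$
For $\lambda\in C$, the identity $D_{\lambda a}=\lambda D_a$ holds on $F$, but in general it fails on $L$. The next lemma exploits this.

**Lemma 2.** *Suppose that $[\mathfrak g,\mathfrak g]=\mathfrak g$, and let $e_1,\dots,e_d$ be a basis of $\mathfrak g$. If $c\in L$ is killed by $D_{t_je_i}$ for all $1\le i\le d$ and $0\le j\le m$, then $c\in C$.*

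*Proof.* Suppose $c\notin C$. Then $c$ is transcendental over $C$, so the partial derivatives $c_{i,\alpha}=\partial c/\partial y_{i,\alpha}$ are not all zero. Only finitely many are nonzero. Let $s$ be the largest $|\alpha|$ for which some $c_{i,\alpha}\ne0$.

The set of $a\in\mathfrak g$ with $D_ac=0$ is closed under brackets. It therefore contains $t^\beta b$ whenever $|\beta|\le s$ and
$$b=[e_{i_0},[e_{i_1},[\dots,e_{i_s}]]],$$
since we can distribute the factors of $t^\beta$ among the entries of the bracket. By the chain rule, for $\lambda\in C$,
$$D_{\lambda b}\,c=\sum_{i,\alpha}c_{i,\alpha}\,\partial^\alpha(\lambda\,D_by_i)=\sum_{|\alpha|\le s}p_\alpha\,\partial^\alpha\lambda .$$
Here the $p_\alpha\in L$ do not depend on $\lambda$, and $p_\alpha=\sum_ic_{i,\alpha}D_by_i$ when $|\alpha|=s$. Substituting $\lambda=t^\beta$ for $|\beta|\le s$, in order of increasing $|\beta|$, gives $\beta!\,p_\beta=0$. In particular,
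$$\sum_i c_{i,\alpha}\,D_by_i=0\qquad\text{for }|\alpha|=s.$$

Since $[\mathfrak g,\mathfrak g]=\mathfrak g$, the brackets $b$ span $\mathfrak g$. So the vectors $(D_by_1,\dots,D_by_d)$ span $F^d$. Hence $c_{i,\alpha}=0$ whenever $|\alpha|=s$, a contradiction. ∎

## 4. Existence

Assume that $G^\circ$ has no quotient $\mathbb G_a$ or $\mathbb G_m$, so that $[\mathfrak g,\mathfrak g]=\mathfrak g$ by (A). We borrow two devices from the theory without parameters: using the generic point as a solution, and treating the components of $G$ by an equivariant equation [H, CMS, J]. For connected $G$, one can take $W=1$, $E=k$ and $U=1$ throughout.

### Step 1. The equation

By (B) and (C), write $G=WG^\circ$ with $W$ finite and $W=\operatorname{Gal}(E_0/\overline{\mathbb Q}(x))$. The compositum $E=CE_0$ is Galois over $k$ with group $W$. The derivations of $k$ extend uniquely to $E$ and commute with $W$, and $\Pi$ kills $E_0$.

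On the curve of $E_0$, choose points $P_{ij}$ for $1\le i\le d$ and $0\le j\le m$, so that all the points $wP_{ij}$ with $w\in W$ are distinct. By weak approximation, choose $h_{ij}\in E_0$ of order $1$ at $P_{ij}$ and of order $0$ at all the other points of this finite set. For a basis $e_1,\dots,e_d$ of $\mathfrak g$, put
$$A=\sum_{w\in W}\sum_{i,j}\frac{w(h_{ij})'}{w(h_{ij})}\;t_j\,we_iw^{-1}.$$
We abbreviate this sum as $A=\sum_\nu (h_\nu'/h_\nu)\,a_\nu$, with $h_\nu\in E_0^\times$ and $a_\nu\in\mathfrak g$. The Galois action on the entries of $A$ satisfies
$$w(A)=w^{-1}Aw\qquad(w\in W).\tag{1}$$

The form $A\,dx$ has at most simple poles. Its residues are $r_P=\sum_\nu\operatorname{ord}_P(h_\nu)\,a_\nu$, and in particular $r_{P_{ij}}=t_je_i$.

Let $\Lambda$ be the $\mathbb Q$-span of the eigenvalues of all the $r_P$. It is finite-dimensional, so there is some $\mu\in C\setminus\Lambda$. Replacing each $e_i$ by $e_i/\mu$ replaces $\Lambda$ by $\Lambda/\mu$, which does not contain $1$. We may therefore assume that
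$$\Lambda\cap\mathbb Z=0.\tag{2}$$

Since $C$ is algebraically closed, the $\Pi$-ring $E\otimes_CL$ is a domain. Let $\Omega$ be its fraction field, and extend $\partial_x$ to $\Omega$ by
$$\partial_x=\frac d{dx}\otimes1+\sum_\nu\frac{h_\nu'}{h_\nu}\otimes D_{a_\nu}.$$
This derivation commutes with $\Pi$, because $\Pi$ kills $E_0$. It satisfies $\partial_xX=AX$.

### Step 2. There are no new constants

Let $V_s\subset L$ be the $C$-span of the products of at most $s$ entries of the matrices $\partial^\alpha X$ with $|\alpha|\le s$. For $a\in\mathfrak g$,
$$D_a(\partial^\alpha X)=\partial^\alpha(aX)=a\,\partial^\alpha X+(\text{terms linear in lower derivatives of }X).$$
So $D_a$ preserves the finite-dimensional space $V_s$, and its eigenvalues there are sums of eigenvalues of $a$.

On $E\otimes V_s$ we thus have $\partial_x=d/dx+\Phi$, where $\Phi\,dx$ has at most simple poles. Its residues are $\sum_\nu \operatorname{ord}_P(h_\nu)D_{a_\nu}=D_{r_P}$. By (2), Lemma 1 applies to $V_s$, and likewise to $V_s\oplus V_s$.

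Let $c\in\Omega$ satisfy $\partial_xc=0$. For large $s$, the $E$-vector space
$$M=\{(p,q)\in E\otimes(V_s\oplus V_s):\ p=cq\}$$
is nonzero, and it is stable under $\partial_x$. By Lemma 1, $M=E\otimes M_0$, where $M_0$ is stable under each $D=D_{t_je_i}$.

Take $0\neq(p,q)\in M_0$. Then $q\ne0$ and $c=p/q\in L$. Since $(Dp,Dq)\in M_0$, we have $Dp=c\,Dq$, that is, $Dc=0$. Lemma 2 now gives $c\in C$.

### Step 3. The group

By Hilbert's Theorem 90, there is $U\in\mathrm{GL}_n(E)$ with $w(U)=Uw$ for all $w\in W$. Put $Z=UX$. By (1), the matrix
$$(\partial_xZ)Z^{-1}=U'U^{-1}+UAU^{-1}$$
is fixed by $W$, so it has entries in $k$. By Step 2, the field $K=k\langle Z\rangle\subset\Omega$ is a PPV extension of $k$. We show that its group is $G(C)$.

Let $g\in G(C)$, and choose $w\in W$ with $g\in wG^\circ$. By §3, the automorphism $X\mapsto w^{-1}Xg$ of $F$ extends to a $\Pi$-automorphism of $L$. Together with the action of $w$ on $E$, it defines a $\Pi$-automorphism $\sigma$ of $\Omega$. It commutes with $\partial_x$ on $E$, and by (1),
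$$\sigma(\partial_xX)=w^{-1}AXg=\partial_x(\sigma X).$$
Since $E$ and $X$ generate $\Omega$ as a $\Pi$-field, $\sigma$ commutes with $\partial_x$ everywhere. Moreover $\sigma(Z)=Zg$. So $\sigma$ preserves $K$, and $g$ lies in the PPV group.

Conversely, let $\sigma$ belong to the PPV group. Extend it, merely as a field automorphism, to an algebraic closure of $\Omega=EK$. It acts on $E$ as some $w\in W$. It fixes $C$, so $\sigma(X)$ satisfies the equations of $G^\circ$. Hence the $\partial_x$-constant matrix
$$Z^{-1}\sigma(Z)=X^{-1}w\,\sigma(X)$$
lies in $G(C)$. This proves existence. ∎

**Explicit form.** If $G$ is connected, we can take $h_{ij}=x-n_{ij}$ with distinct integers $n_{ij}$. So, for any basis of $\mathfrak g$ scaled to satisfy (2), the group $G(C)$ is the PPV group of
$$\partial_xY=\sum_{i=1}^d\sum_{j=0}^m\frac{t_je_i}{x-n_{ij}}\;Y .$$
For example, when $m=1$, the group $\mathrm{SL}_2(C)$ is realized by
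$$A=\sqrt3\begin{pmatrix}f_1&f_2\\ f_3&-f_1\end{pmatrix},\qquad f_i=\frac1{x-i}+\frac{t_1}{x+i}.$$
Here $\Lambda$ is spanned by $\sqrt3$, $\sqrt3\,t_1$ and $\sqrt6\,(1+t_1)$, so (2) holds.

## 5. Necessity

The following count replaces the Picard–Fuchs construction in [S, Lemma 2.3]. Singer uses a similar count for an example in [S, §4].

**Lemma 3.** *Let $E/k$ be a finite extension and let $f\in E$. There is a nonzero operator $T\in C[\partial_1]$ with $Tf\in\partial_xE$.*

*Proof.* The integral closure $O$ of $C[x]$ in $E$ is a finitely generated $C$-algebra. Choose $0\ne q\in C[x]$ so that $R=O[1/q]$ contains $f$ and the images of the generators under $\partial_1$ and $\partial_x$. Then $R$ is stable under both derivations. It is the ring of functions with no poles outside some finite set $\Sigma$.

Let $R_\ell\subset R$ consist of the functions whose poles have order at most $\ell$. Then $R_0=C$ and $\dim R_{\ell+1}/R_\ell\le|\Sigma|$. In a local parameter $\pi$ we have $\partial_x=(\partial_x\pi)\,d/d\pi$. So there is $e\geq0$ with $\partial_xR_\ell\subset R_{\ell+e}$ for all $\ell$. The kernel of $\partial_x$ is $C$, and therefore
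$$\dim R_{\ell+e}/\partial_xR_\ell\le r:=e|\Sigma|+1\qquad\text{for all }\ell\ge 0.$$
For large $\ell$, the $r+1$ elements $f,\partial_1f,\dots,\partial_1^rf$ all lie in $R_{\ell+e}$. They are thus linearly dependent over $C$ modulo $\partial_xR_\ell$. ∎

Now let $C$ be differentially closed. Let $K=k\langle Z\rangle$ be a PPV extension whose group is isomorphic to $G(C)$ as a differential algebraic group. Let $N$ be the normal subgroup of finite index corresponding to $G^\circ(C)$. By (D) and Artin's lemma, $E=K^N$ is a finite extension of $k$.

Suppose that $G^\circ$ maps onto $\mathbb G_a$ or $\mathbb G_m$. In the second case, compose with $u\mapsto\partial_1u/u$. In both cases we obtain a differential algebraic homomorphism
$$\chi:N\to(C,+)$$
whose image contains $1/(t_1+j)$ for all $j\in\mathbb N$.

**Lemma 4.** *There is $z\in K$ with $\sigma(z)=z+\chi(\sigma)$ for all $\sigma\in N$.*

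*Proof.* For $q\in K$, define $\hat q:N\to K$ by $\hat q(\tau)=\tau(q)$. The $K$-span $\mathcal F$ of these functions is a ring. It contains every function given by a differential polynomial over $C$ in the entries of $Z^{-1}\tau(Z)$. Choose a $K$-basis of $\mathcal F$ consisting of functions $\hat q$ and including $\hat1=1$.

Let $N$ act on the ring of all functions $N\to K$ by
$$(\sigma\cdot\psi)(\tau)=\sigma\big(\psi(\sigma^{-1}\tau)\big).$$
This action fixes each $\hat q$, so on $\mathcal F$ it simply applies $\sigma$ to the coordinates. Also $\sigma\cdot\chi=\chi-\chi(\sigma)$. Hence, if $\chi\in\mathcal F$, we may take $-z$ to be the coefficient of $1$ in $\chi$.

It remains to see that $\chi\in\mathcal F$. This is immediate if $\chi$ is a differential polynomial. In general, $\chi=Q_1/Q_2$ on a neighbourhood $\{Q_3\neq0\}$ of the identity, where the $Q_i$ are differential polynomials. Then $Q_2Q_3\chi=Q_1Q_3$ on all of $N$. So the $N$-stable $K$-vector space
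$$J=\{\psi\in\mathcal F:\psi\chi\in\mathcal F\}$$
is nonzero.

Take $0\ne\psi\in J$ with as few nonzero coordinates as possible, one of them equal to $1$. Each $\sigma\cdot\psi-\psi$ has fewer nonzero coordinates, so it vanishes. Evaluating at $\sigma$ gives $\psi(\sigma)=\sigma(\psi(1))$. Thus $\psi=\hat q$ with $q\neq0$, which is a unit of $\mathcal F$. Hence $\chi\in\mathcal F$. ∎

The element $f=\partial_xz$ is fixed by $N$, so it lies in $E$. By Lemma 3, $Tf=\partial_xh$ for some $h\in E$ and some nonzero $T\in C[\partial_1]$. Then $Tz-h$ is a $\partial_x$-constant, so $Tz\in E$. It follows that
$$T(\chi(\sigma))=\sigma(Tz)-Tz=0\qquad\text{for all }\sigma\in N.$$

Thus $T$ kills all the elements $1/(t_1+j)$. These are linearly independent over the field $C_1$ of $\partial_1$-constants of $C$, because $t_1$ is transcendental over $C_1$. But the kernel of a nonzero linear differential operator in $\partial_1$ is finite-dimensional over $C_1$. This contradiction proves necessity and completes the proof of the theorem. ∎
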